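\documentclass{scrartcl}
\usepackage[margin=2.5cm,bottom=1cm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ph}{\widehat{\mathbb{P}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\op}{\operatorname}

\begin{document}
\title{Brownian motion conditioned to have\\ a restricted additive functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brownian motion in $\R^d$ conditioned on an atypically small value of $\int_0^T Q(W_s)\,\D s$ is shown to converge to a ground state diffusion, for measurable potentials~$Q$ that need not grow at infinity and need not produce a spectral gap. When there is a gap, the approximation holds in total variation precisely on initial time intervals of length~$o(T)$.
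\end{abstract}

\section{Introduction and main results}

We study Brownian motion under a constraint that involves its entire path on a long time interval. The classical example, due to Knight~\cite{Kni69}, is the constraint of staying in a bounded interval. Our point of departure is its $L_2$ counterpart, the main theorem of Aurzada, Lifshits and Schickentanz~\cite{ALS26}:

\begin{thm}\label{thmALS}
Let $\theta>0$. A real Brownian motion~$W$ started at~$x$ and conditioned on $\int_0^T W_s^2\,\D s\le\theta T$ converges in law, as $T\to\infty$, to the solution of $\D X_t=\D B_t-\frac{1}{2\theta}X_t\,\D t$, $X_0=x$.
\end{thm}

These authors conjectured that the limit is a ground state diffusion when $W_s^2$ is replaced by a general potential~$Q(W_s)$. Schmidt~\cite{Sch26} proved this in every dimension, in total variation on fixed time intervals, for continuous~$Q$ with $Q(z)\ge c|z|^p$ near infinity. His proof rests on the discreteness of the spectrum. Here we show that neither continuity, nor growth, nor a spectral gap is needed. We also determine for how long the approximation remains valid.

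Some notation is needed. Let $W$ be the coordinate process on $\mathcal C([0,\infty),\R^d)$ with filtration~$(\FF_t)$, and let $\p_x$ be the law of Brownian motion started at~$x$. Throughout, $Q:\R^d\to[0,\infty)$ is a \emph{locally bounded Borel function}, $\theta>q_0:=\op{ess\,inf}Q$, and $y_T\sim\theta T$ as $T\to\infty$. Put
$$
I_T:=\int_0^T Q(W_s)\,\D s,\qquad P_{x,T}(y):=\p_x(I_T\le y),\qquad \ph_x^T:=\p_x(\,\cdot\,|\,I_T\le y_T).
$$
The total variation distance up to time~$t$ is $\|\mu-\nu\|_t:=\sup_{A\in\FF_t}|\mu(A)-\nu(A)|$.

For $b\ge0$, let $H_b:=-\frac12\Delta+bQ$ on $L_2(\R^d)$ and $\lambda(b):=\inf\op{spec}H_b$. With $\cS$ denoting the set of compactly supported real Lipschitz functions with $\int f^2=1$, define
$$
K(\theta):=\inf\Big\{\frac12\int|\nabla f|^2:\ f\in\cS,\ \int Qf^2\le\theta\Big\}.
$$
This is the Donsker--Varadhan rate: $P_{x,T}(y_T)=\e^{-K(\theta)T+o(T)}$. We call $\beta\ge0$ \emph{conjugate} to~$\theta$ if it maximizes $\lambda(b)-b\theta$. Such a~$\beta$ always exists (see Section~\ref{sec:log}); we fix one and write $\lambda:=\lambda(\beta)$.

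A \emph{positive solution} is a continuous function $h:\R^d\to(0,\infty)$ with $\frac12\Delta h=(\beta Q-\lambda)h$ in the sense of distributions. Such a function is~$C^1$, and
$$
M^h_t:=\frac{h(W_t)}{h(W_0)}\,\e^{\lambda t-\beta I_t},\qquad t\ge0,
$$
is a local martingale. If it is a martingale, let $\p_x^h$ be the measure with density $M_t^h$ with respect to~$\p_x$ on each~$\FF_t$. By Girsanov's theorem, $\p^h_x$ is the law of the diffusion
$$
X_0=x,\qquad \D X_t=\D B_t+\frac{\nabla h}{h}(X_t)\,\D t,\quad t\ge0.
$$
We can now state the main result.

\begin{thm}\label{thmMain}
Assume $\theta<\liminf_{|z|\to\infty}Q(z)$. Then the conjugate parameter~$\beta$ is unique and positive. Up to a factor, there is exactly one positive solution~$\phi$. It is square integrable, $M^\phi$ is a martingale, and
$$
\lim_{T\to\infty}\|\ph_x^T-\p_x^\phi\|_t=0,\qquad x\in\R^d,\ t>0.
$$
In particular, $\ph_x^T$ converges weakly to $\p_x^\phi$.
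\end{thm}

If $Q$ tends to infinity, however slowly, every $\theta>q_0$ is covered. The theorem also covers a regime that does not occur for confining potentials. Let $d\ge5$, $Q=\1_{\{|z|>1\}}$ and $\frac{2}{d-2}<\theta<1$. Then $\lambda$ belongs to the essential spectrum of~$H_\beta$, the usual equation $\lambda'(b)=\theta$ has no solution, and the limiting process does not depend on~$\theta$; see Section~\ref{sec:example}.

For bounded potentials, no condition at infinity is required. It suffices that the conditioning event is exponentially rare.

\begin{thm}\label{thmBounded}
Let $Q$ be bounded, $K(\theta)>0$ and $x\in\R^d$. Then $\beta$ is unique and positive. Every sequence $T_n\to\infty$ has a subsequence along which $\|\ph_x^{T_n}-\p_x^h\|_t\to0$ for all $t>0$, where $h$ is a positive solution and $M^h$ is a martingale. The whole family converges in each of the following cases:
\begin{itemize}
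\item[(a)] there is a square integrable positive solution; then $h$ is this solution;
\item[(b)] $Q$ is periodic with respect to a lattice of full rank; then $h$ is the periodic positive solution;
\item[(c)] $Q$ is radial; then $h$ is the radial positive solution.
\end{itemize}
In each case, $h$ is unique up to a factor.
\end{thm}

The next question is whether $t$ may grow with~$T$. Under a spectral gap, there is an exact answer.

\begin{thm}\label{thmWindow}
Assume that $\lambda$ is an isolated eigenvalue of~$H_\beta$, with ground state~$\phi$, and that $y_T=\theta T+o(\sqrt T)$. If $t_T/T\to\alpha\in[0,1]$, then for every $x\in\R^d$,
$$
\lim_{T\to\infty}\|\ph_x^T-\p_x^\phi\|_{t_T}=d_{\mathrm{TV}}\big(\mathcal N(0,1-\alpha),\mathcal N(0,1)\big).
$$
In particular, the distance tends to zero if and only if $t_T=o(T)$.
\end{thm}

The assumption holds for all $\theta>q_0$ if $Q$ tends to infinity, so that Theorem~\ref{thmWindow} sharpens both Theorem~\ref{thmALS} and the path convergence in~\cite{Sch26}. It also holds for $Q(z)=z_1^2z_2^2$ in the plane, see~\cite{Sim83}. For sums of i.i.d.\ variables, results of this type go back to Diaconis and Freedman~\cite{DF88}. The assumption cannot be omitted: in the example of Section~\ref{sec:example}, the approximation is valid for a positive fraction of the time.
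\bigskip

Theorems~\ref{thmMain} and~\ref{thmBounded} are both derived from the following ratio limit theorem.

\begin{thm}\label{thmRatio}
Assume that $K(\theta)>0$ and that, for some $q>\theta$,
\begin{equation}\label{eqn:B}
Q\text{ is bounded on }\big\{z:\op{dist}(z,\{Q<q\})\le R\big\}\text{ for every }R>0.
\end{equation}
Then $\beta$ is unique and positive, and locally uniformly in $(z,t,a)\in\R^d\times\R\times\R$,
$$
\lim_{T\to\infty}\frac{P_{z,T+t}(y_T+a)}{P_{z,T}(y_T)}=\e^{-\lambda t+\beta a}.
$$
\end{thm}

Condition~\eqref{eqn:B} holds if $Q$ is bounded, and it holds if $\theta<\liminf_{|z|\to\infty}Q(z)$.

Earlier proofs obtain such ratios from exact asymptotics of $P_{x,T}(y)$. In the quadratic case, these come from explicit formulas; see~\cite{ALS26}, and \cite{ALW26,ADW26} for the Ornstein--Uhlenbeck process and for Brownian motion with drift. Schmidt~\cite{Sch26}, who also treats some other reversible processes, perturbs an isolated eigenvalue. So do Budway, Sasada and Shkolnikov~\cite{BSS26}, who prove a dynamical phase transition for the time that a one-dimensional Brownian motion with drift spends in an interval. They name standard Brownian motion in dimension $d\ge5$, for which a transition was predicted in~\cite{KKA24}, as a case that they do not expect their arguments to reach. Equivalence of the conditioned and the transformed process on the logarithmic scale is studied in~\cite{CT15}.

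Our proof of Theorem~\ref{thmRatio} uses only logarithmic asymptotics. We cut the path into short bridges of random durations. After exponential tilting, linearly many of them can be resampled so as to change $T$ and $I_T$ slightly. This makes the tilted law of $(T,I_T)$ almost translation invariant, up to an exponentially small error. The error is harmless because the tilted weight of the constraint is $\e^{o(T)}$. Playing binomial concentration against a subexponential lower bound is an idea of Chung and Erd\H os~\cite{CE51}; compare also Kesten's pattern argument~\cite{Kes63} and the Bernoulli decomposition in~\cite{McD79}. The passage from ratios to path measures follows the referee's remark recorded in~\cite{ALS26}, which was inspired by~\cite{RVY06}. For Theorem~\ref{thmWindow}, we use the spectral method as in~\cite{Sch26,BSS26}, together with a spatial cut-off that replaces growth assumptions on~$Q$.
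\medskip

Section~\ref{sec:log} collects logarithmic estimates and facts on ground states. Section~\ref{sec:ratio} contains the proof of Theorem~\ref{thmRatio} and treats the dependence on the starting point. Theorems~\ref{thmMain} and~\ref{thmBounded} are proved in Section~\ref{sec:main}, and Theorem~\ref{thmWindow} in Section~\ref{sec:window}. Section~\ref{sec:example} establishes the phase transition in dimension $d\ge5$, and Section~\ref{sec:ext} lists some questions left open.

\section{Logarithmic asymptotics and ground states}\label{sec:log}

We freely use the Feynman--Kac formula, local elliptic regularity, and the fact that a ground state is simple, continuous and strictly positive; see~\cite{CZ95,Sim82}. Constants $c,C>0$ may change from line to line.

The function $K$ is non-increasing. It is finite on $(q_0,\infty)$, as one sees by concentrating~$f$ at a Lebesgue point of~$Q$. It is convex because $f^2\mapsto\int|\nabla f|^2$ is convex. Hence it is continuous at~$\theta$ and has a subgradient $-\beta\le0$ there. For $f\in\cS$ and $v:=\int Qf^2$, we get $\frac12\int|\nabla f|^2+\beta v\ge K(v)+\beta v\ge K(\theta)+\beta\theta$. On the other hand, $\lambda(b)\le K(\theta)+b\theta$ for all $b\ge0$. Thus conjugate parameters exist and are characterized by
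\begin{equation}\label{eqn:dual}
\lambda(\beta)=K(\theta)+\beta\theta .
\end{equation}
Since $\lambda(0)=0$, they are positive if $K(\theta)>0$.

Let $p_t$ be the heat kernel and $\p^t_{z,w}$ the law of the Brownian bridge from $z$ to~$w$ in time~$t$. For $\op{Re}\zeta\ge0$, put $k_t^\zeta(z,w):=p_t(z,w)\,\E^t_{z,w}\e^{-\zeta I_t}$. This kernel is symmetric and $|k^\zeta_t|\le p_t$. Suppose that $1\le t\le t'\le2t$ and that a function~$k$ satisfies $|k|\le C_0(p_t(z,\cdot)+p_{t'}(z,\cdot))$. The Cauchy--Schwarz inequality on the ball $B(z,Rt)$ and a Gaussian tail bound outside it give
\begin{equation}\label{eqn:cut}
\|k\|_{L_1}\le C(Rt)^{d/2}\|k\|_{L_2}+CC_0\,\e^{-R^2t/8},\qquad R>0,
\end{equation}
where $C$ depends only on~$d$.

We call a sequence of triples $(z,T,y)$ \emph{admissible} if $z$ stays bounded, $T\to\infty$ and $y/T\to\theta$. The index of the sequence is suppressed. Set
$$
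Z_z(T,y):=\e^{\lambda T-\beta y}P_{z,T}(y).
$$

\begin{lem}\label{lem:log}
\begin{itemize}
\item[(a)] We have $\E_z\e^{-\beta I_t}\le C(1+t)^{d/2}\e^{-\lambda t}$ for all $z\in\R^d$ and $t\ge0$.
\item[(b)] Along admissible sequences, $Z_z(T,y)=\e^{o(T)}$.
\end{itemize}
\end{lem}

\begin{proof}
For $t\ge1$, we have $k_t^\beta(z,\cdot)=\e^{-(t-1)H_\beta}k_1^\beta(z,\cdot)$, so that $\|k_t^\beta(z,\cdot)\|_{L_2}\le C\e^{-\lambda t}$. Now~(a) follows from~\eqref{eqn:cut} with large~$R$. The upper bound in~(b) follows from~(a) and Chebyshev's inequality.

For the lower bound, fix $\varepsilon>0$. By continuity of~$K$, there is $f\in\cS$ with $v:=\int Qf^2<\theta$ and $\frac12\int|\nabla f|^2\le K(\theta)+\varepsilon$. Let $D$ be an open ball containing the support of~$f$ and the closure of the set of starting points, and let $\tau_D$ be its exit time. For every $b\in\R$,
$$
T^{-1}\log\E_z[\e^{-bI_T};\tau_D>T]\to-\lambda_D(b),
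$$
where $\lambda_D(b)$ is the principal Dirichlet eigenvalue of $-\frac12\Delta+bQ$ in~$D$. This eigenvalue is simple and isolated, hence differentiable in~$b$. Apply the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ98} to the law of $I_T/T$ given $\tau_D>T$, and to the set $(-\infty,v')$ with $v<v'<\theta$. It yields
$$
\liminf T^{-1}\log P_{z,T}(y)\ge-\sup_{b\in\R}\big(\lambda_D(b)-bv\big)\ge-\frac12\int|\nabla f|^2\ge-K(\theta)-\varepsilon.
$$
In view of~\eqref{eqn:dual}, this proves~(b).
\end{proof}

On the form domain $\{f\in H^1(\R^d):\int Qf^2<\infty\}$, consider the non-negative quadratic form
$$
\mathcal E(f):=\int\Big(\frac12|\nabla f|^2+(\beta Q-\lambda)f^2\Big).
$$

\begin{lem}\label{lem:ground}
\begin{itemize}
\item[(a)] If $\theta<\liminf_{|z|\to\infty}Q(z)$, then $K(\theta)>0$ and $\lambda$ is an eigenvalue of~$H_\beta$.
\item[(b)] If $\lambda$ is an eigenvalue, the ground state~$\phi$ is a positive solution and $M^\phi$ is a martingale under every~$\p_z$.
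\item[(c)] If $\phi$ is a square integrable positive solution, every positive solution is a multiple of~$\phi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose $q>\theta$ and $R$ such that $Q\ge q$ outside $B(0,R)$. A minimizing sequence $(f_n)$ for $K(\theta)$ is bounded in the form domain and satisfies $\int_{B(0,R)}f_n^2\ge1-\theta/q$. By Rellich's theorem, it has a weak limit point $\phi\neq0$. Hence $K(\theta)\ge\frac12\int|\nabla\phi|^2>0$. By~\eqref{eqn:dual}, $\mathcal E(f_n)\to0$. Being convex and continuous, $\mathcal E$ is weakly lower semicontinuous. So $\mathcal E(\phi)=0$, and $\phi$ is an eigenfunction.

(b) The first claim is standard. The Feynman--Kac formula gives $\E_zM_t^\phi=1$ for almost every~$z$. For arbitrary~$z$, the Markov property then gives $\E_zM_t^\phi=\E_zM_s^\phi$ for $0<s<t$. Letting $s\to0$, we obtain $\E_zM^\phi_t\ge1$ from Fatou's lemma. A positive local martingale started at~$1$ with this property is a martingale.

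(c) If $h$ is a positive solution, then $u:=h/\phi$ solves $\op{div}(\phi^2\nabla u)=0$. Test this equation with $\chi^2/u$, where $\chi$ is a smooth cut-off function. The Cauchy--Schwarz inequality gives $\int\chi^2\phi^2|\nabla\log u|^2\le4\int\phi^2|\nabla\chi|^2$. Letting $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$ shows that $u$ is constant.
\end{proof}

\section{Ratios of small deviation probabilities of $I_T$}\label{sec:ratio}

We first prove an approximate translation invariance for sums of independent vectors. In Section~\ref{sec:appl}, we apply it to Brownian bridges and obtain Theorem~\ref{thmRatio}. Section~\ref{sec:start} compares different starting points.

\subsection{Sums of independent vectors}

\begin{lem}\label{lem:flip}
Let $s,c_0,\varepsilon>0$, $0<\rho\le\kappa$, $j\in\Z$ and $a\in\R$. Put
$$
\Delta_1:=\{s\}\times[-\kappa,\kappa],\qquad \Delta_2:=\{0\}\times[\rho,\kappa].
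$$
There are $c',\ell_0>0$ with the following property. Let $S$ be a finite sum of independent random vectors in~$\R^2$. Suppose that for at least $\ell\ge\ell_0$ of the summands, the difference of two independent copies lies in each of $\Delta_1$ and $\Delta_2$ with probability at least~$c_0$. Let $F,\tilde F\ge0$ be Borel functions with $F\le1$ and
$$
F(t,v)\le\tilde F(t+js,v+a+r)\qquad\text{for all }t,v\in\R,\ |r|\le\kappa.
$$
Then $\E F(S)\le(1+\varepsilon)\E\tilde F(S)+\e^{-c'\ell}$.
\end{lem}

\begin{proof}
Represent the $k$-th summand as $Y_k+\omega_kD_k$, where $D_k:=Y_k'-Y_k$, the vectors $Y_k,Y_k'$ are independent copies of the summand, and the $\omega_k$ are independent fair $\{0,1\}$-variables. By Hoeffding's inequality, outside an event of probability $2\e^{-c_0^2\ell/2}$, each of $\Delta_1,\Delta_2$ contains at least $c_0\ell/2$ of the~$D_k$. We condition on all $Y_k,Y_k'$ and assume that this is the case.

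Put $j^*:=(|a|+|j|\kappa)/\rho+1$ and $\delta_0:=\kappa/(2|j|+2j^*)$. By the pigeonhole principle, there are disjoint index sets $A_1,A_2$ of a common size $n\ge c\ell$ and numbers $b_1\in[-\kappa,\kappa]$, $b_2\in[\rho,\kappa]$ such that, for $k\in A_i$, the vector $D_k$ lies in~$\Delta_i$ and its second coordinate is within~$\delta_0$ of~$b_i$. Here $c$ depends only on the parameters of the lemma. Let $j_1:=j$ and choose $j_2\in\Z$ with $|j_1b_1+j_2b_2-a|\le\kappa/2$. Then $|j_2|\le j^*$.

Condition also on the $\omega_k$ with $k\notin A_1\cup A_2$. Let $n_i$ be the number of ones in~$A_i$. Given $(n_1,n_2)$, the configuration is uniformly distributed. In~$A_i$, turn $j_i$ randomly chosen zeros into ones if $j_i\ge0$, and $|j_i|$ randomly chosen ones into zeros otherwise. The result is uniform among the configurations with counts $(n_1+j_1,n_2+j_2)$, and $S$ has changed by $(js,a+r)$ with $|r|\le\kappa$. Therefore, the conditional mean of $F(S)$ at the counts $(n_1,n_2)$ is at most that of $\tilde F(S)$ at the counts $(n_1+j_1,n_2+j_2)$.

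If $\delta>0$ is small enough and $n$ is large, then for $|n_1-n/2|,|n_2-n/2|\le\delta n$,
$$
\binom{n}{n_1}\binom{n}{n_2}\le(1+\varepsilon)\binom{n}{n_1+j_1}\binom{n}{n_2+j_2}.
$$
We sum over these counts. The remaining ones have probability at most $4\e^{-2\delta^2n}$, and $F\le1$. This proves the lemma.
\end{proof}

\subsection{Application to $I_T$}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thmRatio}]
Let $\beta$ be any conjugate parameter. We show that along admissible sequences
\begin{equation}\label{eqn:goal}
\limsup\frac{Z_z(T,y)}{Z_z(T+t,y+a)}\le1,\qquad t,a\in\R.
\end{equation}
This suffices. Indeed, applying~\eqref{eqn:goal} to the sequence $(z,T+t,y+a)$ and the shift $(-t,-a)$ shows that the ratio tends to~$1$. The convergence is locally uniform in~$z$ because the sequence is arbitrary. It is locally uniform in $(t,a)$ because $P_{z,T}(y)$ is monotone in $T$ and in~$y$. Finally, the limit determines~$\beta$.
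\medskip

\textit{Step 1: Random bridges.}
Choose $\eta>0$ with $\theta+\eta<q$ and $K(\theta+4\eta)>0$. By dilation, there is $f\in\cS$ with $\frac12\int|\nabla f|^2<K(\theta+4\eta)$. Let its support be contained in $B(0,L)$. The definition of~$K$, applied to the translates of~$f$, gives
\begin{equation}\label{eqn:high}
\int Q(w+v)f(v)^2\,\D v>\theta+4\eta\qquad\text{for all }w\in\R^d.
\end{equation}
By~\eqref{eqn:B}, there is $M$ such that $Q\le M$ within distance $L+3$ of $\{Q<q\}$.

Now fix a small $s>0$. Note that $\eta$, $L$ and $M$ do not depend on~$s$. Enlarge the probability space by i.i.d.\ variables $\tau_1,\tau_2,\dots$, uniform on $\{s,2s\}$ and independent of~$W$. Put $\sigma_k:=\tau_1+\dots+\tau_k$ and $\xi_k:=I_{\sigma_k}-I_{\sigma_{k-1}}$. We call $(\tau_k,\xi_k)$ the $k$-th \emph{step}. Consider the finite measures
$$
\mu_N:=\e^{\lambda\sigma_N-\beta I_{\sigma_N}}\cdot\p_z,\qquad N\ge1.
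$$
By Lemma~\ref{lem:log}(a), the mass of $\mu_N$ grows at most polynomially in~$N$. Under~$\mu_N$, given the \emph{skeleton} $w_k:=W_{\sigma_k}$, $0\le k\le N$, the first $N$ steps are independent. The $k$-th step has the law $\nu_{w_{k-1},w_k}$, where
$$
\nu_{w,w'}(\{\tau\}\times\D\xi):=\frac{1}{n(w,w')}\,\e^{\lambda\tau-\beta\xi}\,p_\tau(w,w')\,\p^\tau_{w,w'}(I_\tau\in\D\xi),\qquad\tau\in\{s,2s\}.
$$
The normalizing constant satisfies $0<n(w,w')\le2\e^{2\lambda s}(2\pi s)^{-d/2}$.

Until Step~4, assume $T=ms$ with integer~$m$. Let
$$
g(v):=\e^{\beta v}\1_{\{v\le0\}},\qquad F(t,v):=\1_{\{t=T\}}\,g(v-y)\le1 .
$$
The probability that $ms\in\{\sigma_1,\sigma_2,\dots\}$ equals $r_m:=\frac23+\frac13(-\frac12)^m$. Hence
\begin{equation}\label{eqn:rep}
r_m\,Z_z(T,y)=\sum_{N}\int F(\sigma_N,I_{\sigma_N})\,\D\mu_N,
\end{equation}
and only the terms with $N\le m$ contribute.
\medskip

\textit{Step 2: Low and high steps.}
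Call a step $(\tau,\xi)$ \emph{low} if $\xi\le(\theta+\eta)\tau$ and \emph{high} if $(\theta+2\eta)\tau\le\xi\le M\tau$. Call a pair $(w,w')$ \emph{regular} if $\op{dist}(w,\{Q<q\})\le1$ and $|w-w'|\le1$. We claim that there is $c_s>0$ such that, for all regular pairs,
\begin{equation}\label{eqn:claim}
\nu_{w,w'}(\text{the step is high and has duration }\tau)\ge c_s,\qquad\tau\in\{s,2s\}.
\end{equation}

We have $Q\le M$ on $D:=B(w,L+2)$. Put $\tau':=\tau\frac{\theta+2\eta}{\theta+3\eta}$ and $\tau'':=(\tau-\tau')/2$. Let $b$ be any continuous path on $[0,\tau']$ with $|b|\le1$. For $|v|\le L$, the average
$$
\bar\xi(v,b):=\frac1{\tau'}\int_0^{\tau'}Q(w+v+b_u)\,\D u
$$
lies in $[0,M]$. By~\eqref{eqn:high}, its mean under $f(v)^2\D v$ exceeds $\theta+4\eta$. So the set of $v\in B(0,L)$ with $\bar\xi(v,b)\ge\theta+3\eta$ has Lebesgue measure at least $\eta/(M\sup f^2)$.

The heat kernel killed outside~$D$, taken at time~$\tau''$, is at least some $c>0$ for all pairs of points in the closure of $B(w,L+1)$, and $c$ does not depend on~$w$. Split the bridge into pieces of durations $\tau'',\tau',\tau''$. Require the first and the last piece to stay in~$D$, and the middle piece to be of the form $w+v+b$ with $|v|<L$, $|b|\le1$ and $\bar\xi(v,b)\ge\theta+3\eta$. Then the step is high, and Fubini's theorem gives
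$$
p_\tau(w,w')\,\p^\tau_{w,w'}\big((\theta+2\eta)\tau\le I_\tau\le M\tau\big)\ge\frac{c^2\eta}{M\sup f^2}\ \p_0\Big(\sup_{u\le\tau'}|W_u|\le1\Big).
$$
On this event, $\e^{\lambda\tau-\beta I_\tau}\ge\e^{-2\beta Ms}$. Together with the upper bound on $n(w,w')$, this proves~\eqref{eqn:claim}.

Let $\gamma:=\eta/(2\theta+2\eta)$ and choose $p\in(0,1)$ with $2p^{\gamma/8}\le\e^{-1}$. Call a regular pair \emph{good} if $\nu_{w,w'}(\text{low})\ge p$. For a good pair, consider two independent samples from~$\nu_{w,w'}$, and let $\Delta_1,\Delta_2$ be as in Lemma~\ref{lem:flip} with $\rho:=\eta s$ and $\kappa:=2Ms$. Two high steps of durations $s$ and $2s$ differ by an element of~$\Delta_1$. A low and a high step of equal duration differ by an element of~$\Delta_2$. By~\eqref{eqn:claim}, both cases have probability at least $c_0:=\min(c_s^2,pc_s)$.
\medskip

\textit{Step 3: Good pairs are abundant.}
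We show that skeletons with fewer than $\gamma m/8$ good pairs $(w_{k-1},w_k)$ contribute only $O(\e^{-cT})$ to~\eqref{eqn:rep}.

Let $E$ be the event that, during at least $\gamma m/4$ of the first $m$ steps, $W$ moves farther than~$1$ from its position at the beginning of the step. If $s$ is small enough, then
$$
\p_z(E)\le2^m\big(4d\,\e^{-1/(4ds)}\big)^{\gamma m/4}\le\e^{-(K(\theta)+1)T}.
$$
The events $\{\sigma_N=T\}$ are disjoint. So the contribution of~$E$ to~\eqref{eqn:rep} is at most $\e^{\lambda T-\beta y}\p_z(E)$, which is at most $\e^{-T+o(T)}$ by~\eqref{eqn:dual}.

We may assume $y\le(\theta+\eta/2)T$. If $F(\sigma_N,I_{\sigma_N})>0$, the steps that are not low have total duration at most $y/(\theta+\eta)\le(1-\gamma)T$. Hence at least $\gamma m/2$ of the first $N$ steps are low. During a low step, $W$ visits $\{Q<q\}$. Outside~$E$, at least $\gamma m/4$ low steps therefore belong to regular pairs. If the skeleton has fewer than $\gamma m/8$ good pairs, then at least $\gamma m/8$ low steps belong to regular pairs that are not good. Given the skeleton, this has probability at most $2^mp^{\gamma m/8}\le\e^{-m}$. Since the total mass of $\mu_1,\dots,\mu_m$ is polynomial in~$m$, the assertion follows.
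\medskip

\textit{Step 4: Conclusion.}
Fix $j\in\Z$, $a\in\R$ and $\varepsilon>0$, and put
$$
\tilde F(t,v):=\e^{2\beta\kappa}\,\1_{\{t=T+js\}}\,g(v-y-a).
$$
Since $g(v)\le\e^{2\beta\kappa}g(v+r-\kappa)$ for $|r|\le\kappa$, the functions $F,\tilde F$ satisfy the hypothesis of Lemma~\ref{lem:flip} with $a-\kappa$ in place of~$a$. Apply that lemma to $S=(\sigma_N,I_{\sigma_N})$, conditionally on each skeleton with at least $\gamma m/8$ good pairs. Then integrate over these skeletons and sum over $N\le m$. By Step~3 and~\eqref{eqn:rep}, used at $(T,y)$ and at $(T+js,y+a)$,
$$
r_m\,Z_z(T,y)\le(1+\varepsilon)\,\e^{2\beta\kappa}\,r_{m+j}\,Z_z(T+js,y+a)+O(\e^{-cT}).
$$
By Lemma~\ref{lem:log}(b), the error term is $o(Z_z(T,y))$. As $r_m\to\frac23$ and $\varepsilon$ is arbitrary,
\begin{equation}\label{eqn:lattice}
\limsup\frac{Z_z(T,y)}{Z_z(T+js,y+a)}\le\e^{4\beta Ms}.
\end{equation}

For general $T$ and~$t$, round $T$ down to $T^-\in s\Z$ and $T+t$ up to $T^+\in s\Z$. Monotonicity of $P_{z,T}(y)$ in~$T$ gives
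$$
Z_z(T,y)\le\e^{\lambda s}Z_z(T^-,y),\qquad Z_z(T^+,y+a)\le\e^{\lambda s}Z_z(T+t,y+a).
$$
The integer $(T^+-T^-)/s$ takes only finitely many values. So~\eqref{eqn:lattice} bounds the left-hand side of~\eqref{eqn:goal} by $\e^{(4\beta M+2\lambda)s}$. Letting $s\to0$ completes the proof.
\end{proof}

\subsection{Dependence on the starting point}\label{sec:start}

\begin{prop}\label{prop:start}
Under the assumptions of Theorem~\ref{thmRatio}, fix $x\in\R^d$ and put
$$
v_T(z):=\frac{P_{z,T}(y_T)}{P_{x,T}(y_T)}.
$$
Every sequence $T_n\to\infty$ has a subsequence along which $v_{T_n}$ converges locally uniformly to a positive solution~$h$ with $h(x)=1$. If $Q$ is bounded, then $h(z)\le C\e^{C|z|}$.
\end{prop}

\begin{proof}
Let $\sigma$ be a (possibly randomized) stopping time that is bounded by a constant and by the exit time from a ball of fixed radius around~$W_0$. The strong Markov property gives $P_{z,T}(y)=\E_zP_{W_\sigma,T-\sigma}(y-I_\sigma)$. By Theorem~\ref{thmRatio}, locally uniformly in~$z$,
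\begin{equation}\label{eqn:mean}
v_T(z)=(1+o(1))\,\E_z\big[\e^{\lambda\sigma-\beta I_\sigma}v_T(W_\sigma)\big].
\end{equation}

For $r\in(0,1]$, take for $\sigma$ the minimum of~$r$ and the exit time from $B(W_0,rU)$, where $U$ is independent of~$W$ and uniform on $[\frac12,1]$. Then $W_\sigma-W_0$ has a symmetric density~$\rho_r$ that vanishes outside $B(0,r)$. This density is bounded, since the law is dominated by the sum of a Gaussian law and the law of a uniform point on the sphere of radius~$rU$. Moreover, $\rho_1\ge c>0$ on $B(0,\frac14)$, by positivity of the heat kernel killed outside $B(0,\frac12)$. Now~\eqref{eqn:mean} implies that, locally uniformly in~$z$,
\begin{equation}\label{eqn:conv}
\e^{-Cr+o(1)}\,(\rho_r*v_T)(z)\le v_T(z)\le\e^{Cr+o(1)}\,(\rho_r*v_T)(z),
\end{equation}
where $C:=\lambda+\beta\sup_{B(z,1)}Q$. Use the upper bound with $r=\frac18$ and the lower bound with $r=1$. For $z,z'$ in a compact set with $|z-z'|\le\frac18$, and for large~$T$, we obtain
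\begin{equation}\label{eqn:harnack}
v_T(z)\le C_1\int_{B(z,1/8)}v_T\le C_1\int_{B(z',1/4)}v_T\le C_2\,v_T(z').
\end{equation}
Since $v_T(x)=1$, the functions $v_T$ are eventually bounded above and away from zero on every compact set. Consequently, for each~$r$, the functions $\rho_r*v_T$ are eventually equicontinuous there. By~\eqref{eqn:conv}, they differ from $v_T$ by $O(r)+o(1)$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence converging locally uniformly to a continuous function $h>0$.

Passing to the limit in~\eqref{eqn:mean}, we get $\E_zM^h_\sigma=1$ for all~$z$, whenever $\sigma$ is the minimum of a constant and the exit time from a ball. By the Markov property, $M^h$ is a local martingale under every~$\p_z$. By the product rule, so is $h(W_t)-\int_0^t((\beta Q-\lambda)h)(W_u)\,\D u$. This means that $\frac12\Delta h=(\beta Q-\lambda)h$ in the sense of distributions.

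If $Q$ is bounded, $C_2$ does not depend on the compact set. Then $h(z)\le C_2h(z')$ whenever $|z-z'|\le\frac18$, which gives the growth bound.
\end{proof}

\section{Proofs of Theorems~\ref{thmMain} and~\ref{thmBounded}}\label{sec:main}

Suppose that the assumptions of Theorem~\ref{thmRatio} hold and that $v_T\to h$ along a sequence, as in Proposition~\ref{prop:start}. By the Markov property and Theorem~\ref{thmRatio}, for every path,
\begin{equation}\label{eqn:density}
\frac{\D\ph_x^T}{\D\p_x}\bigg|_{\FF_t}=\frac{P_{W_t,T-t}(y_T-I_t)}{P_{W_t,T}(y_T)}\,v_T(W_t)\longrightarrow\e^{\lambda t-\beta I_t}h(W_t)=M_t^h.
\end{equation}
If $M^h$ is a martingale, the limit is a probability density. Scheff\'e's lemma then gives $\|\ph_x^T-\p_x^h\|_t\to0$ along this sequence.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
For $\theta<q<\liminf_{|z|\to\infty}Q(z)$, the set $\{Q<q\}$ is bounded, so~\eqref{eqn:B} holds. By Lemma~\ref{lem:ground}(a), $K(\theta)>0$. Thus Theorem~\ref{thmRatio} applies. By Lemma~\ref{lem:ground}, there is a ground state~$\phi$, the process $M^\phi$ is a martingale, and every limit~$h$ in Proposition~\ref{prop:start} equals $\phi/\phi(x)$. The claim follows from~\eqref{eqn:density}.
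\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBounded}]
Condition~\eqref{eqn:B} is trivial. The growth bound in Proposition~\ref{prop:start} makes $\sup_{u\le t}M_u^h$ integrable. So $M^h$ is a martingale, and~\eqref{eqn:density} gives the statement on subsequences.

It remains to show that $h$ is unique in the three cases. In case~(a), this is Lemma~\ref{lem:ground}(c). In cases (b) and~(c), the function $v_T$ has the same symmetry as~$Q$, and hence so does~$h$. The quotient $u=h_1/h_2$ of two positive solutions satisfies $\op{div}(h_2^2\nabla u)=0$. If $u$ is periodic, it attains its maximum. If $u$ is radial, it is constant on the boundary of every centered ball. In both cases, $u$ is constant by the maximum principle.
\end{proof}

\section{Proof of Theorem~\ref{thmWindow}}\label{sec:window}

In this section, $\lambda$ is an isolated eigenvalue of~$H_\beta$ and $\int\phi^2=1$. Since the Laplacian has no eigenvalues, $\beta>0$ and $Q$ is not almost everywhere constant. We need the following exact asymptotics. For the potentials considered in~\cite{Sch26} and bounded $y-\theta t$, it is proved there.

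\begin{prop}\label{prop:llt}
We have $\phi\in L_1$ and $V:=-\lambda''(\beta)>0$. As $t\to\infty$, uniformly in $z\in\R^d$ and $y\in\R$,
$$
\beta\sqrt{2\pi Vt}\;Z_z(t,y)=\phi(z)\,\|\phi\|_{L_1}\exp\Big(-\frac{(y-\theta t)^2}{2Vt}\Big)+o(1).
$$
Under $\p_x^\phi$, the family $(W_t)_{t\ge0}$ is tight and $(I_t-\theta t)/\sqrt{Vt}$ converges in law to $\mathcal N(0,1)$.
\end{prop}

\begin{proof}
For $\op{Re}\zeta>0$, let $H_\zeta$ be the operator associated with the sectorial form $\int(\frac12|\nabla f|^2+\zeta Q|f|^2)$. These operators form a holomorphic family of type~(B), and $\e^{-tH_\zeta}$ is holomorphic in~$\zeta$; see \cite[Chapters VII and IX]{Kat95}. By analytic continuation, $\e^{-tH_\zeta}$ has the kernel~$k_t^\zeta$.
\medskip

\textit{Step 1: Small frequencies.}
The operator $\e^{-H_\beta}$ has the simple isolated top eigenvalue~$\e^{-\lambda}$. By analytic perturbation theory, $\lambda(\cdot)$ extends holomorphically to a small disc~$U$ around~$\beta$, and there are rank one projections~$\Pi_\zeta$, holomorphic in~$\zeta$, such that
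$$
\|\e^{\lambda(\zeta)t}\e^{-tH_\zeta}-\Pi_\zeta\|\le C\e^{-ct},\qquad t\ge0,\ \zeta\in U.
$$
Therefore, $\e^{\lambda(\zeta)t}k_t^\zeta(z,\cdot)$ converges in~$L_2$ to $\e^{\lambda(\zeta)}\Pi_\zeta k_1^\zeta(z,\cdot)$ at an exponential rate, uniformly in $z\in\R^d$ and $\zeta\in U$. For $\zeta=\beta$, the limit is $\phi(z)\phi$.

Apply~\eqref{eqn:cut} with large~$R$ to the difference of these functions at times $t$ and $t'\in[t,t+1]$. This difference is exponentially small in~$L_1$ as well, so the convergence also holds in~$L_1$, with the same uniformity. Thus $\phi\in L_1$, and
$$
A_t(z,\zeta):=\e^{\lambda(\zeta)t}\,\E_z\e^{-\zeta I_t}
$$
is bounded and converges uniformly on $\R^d\times U$. By Cauchy's estimate, $A_t(z,\zeta)\to\phi(z)\|\phi\|_{L_1}$ as $t\to\infty$ and $\zeta\to\beta$, uniformly in~$z$. In particular, $\phi$ is bounded.
\medskip

\textit{Step 2: The variance.}
Since $\beta$ maximizes $\lambda(b)-b\theta$, we have $\lambda'(\beta)=\theta$. Since $\lambda(b)\le\lambda+(b-\beta)\int Q\phi^2$, we also have $\int Q\phi^2=\theta$. Inserting $\phi+\varepsilon\chi$ with $\chi\in C_c^\infty$ into the Rayleigh quotient of $H_{\beta+\varepsilon}$ gives
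$$
\lambda(\beta+\varepsilon)-\lambda-\varepsilon\theta\le\varepsilon^2\Big(\mathcal E(\chi)+2\int(Q-\theta)\phi\chi\Big)+O(|\varepsilon|^3).
$$
As $Q$ is not constant, the bracket is negative for a suitable small~$\chi$. Hence $V>0$. For small real~$u$, we thus have
\begin{equation}\label{eqn:taylor}
\lambda-\lambda(\beta-iu)=iu\theta-Vu^2/2+O(|u|^3).
\end{equation}

\textit{Step 3: Other frequencies.}
Let $\zeta=\beta-iu$ with $u\ne0$. We claim that $\|\e^{-H_\zeta}\|<\e^{-\lambda}$. Otherwise, there are unit vectors $f_n$, converging weakly to some~$f$, with $\|\e^{-H_\zeta}f_n\|\to\e^{-\lambda}$. Since $|\e^{-H_\zeta}f_n|\le\e^{-H_\beta}|f_n|$, the spectral gap forces $|f_n|\to\phi$ in~$L_2$. The functions $\e^{-H_\zeta}f_n$ converge pointwise to $\e^{-H_\zeta}f$ because $k_1^\zeta(z,\cdot)\in L_2$. They are dominated by an $L_2$-convergent sequence. Hence $\|\e^{-H_\zeta}f\|=\e^{-\lambda}$, while $\|f\|\le1$.

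Now $f_t:=\e^{-tH_\zeta}f$ satisfies
$$
\frac{\D}{\D t}\|f_t\|^2=-2\int\Big(\frac12|\nabla f_t|^2+\beta Q|f_t|^2\Big)\le-2\lambda\|f_t\|^2.
$$
Equality must hold for all $t\in(0,1)$, so that $f_t$ is a non-zero multiple of~$\phi$. Then $\phi$ is an eigenfunction of both $H_\beta$ and~$H_\zeta$. This makes $Q$ constant, a contradiction.

By continuity in~$u$, we get $\|k_t^{\beta-iu}(z,\cdot)\|_{L_2}\le C\e^{-(\lambda+c)t}$ for $t\ge1$, uniformly in~$z$ and in~$u$ from a compact subset of $\R\setminus\{0\}$. By~\eqref{eqn:cut}, $\e^{\lambda t}\E_z\e^{-(\beta-iu)I_t}$ is exponentially small, with the same uniformity.
\medskip

\textit{Step 4: Inversion.}
Let $G$ be continuous and integrable, with compactly supported Fourier transform $\hat G(u)=\int G(v)\e^{-iuv}\D v$. Then
$$
\E_z\big[\e^{\lambda t-\beta I_t}G(I_t-y)\big]=\frac1{2\pi}\int\hat G(u)\,\e^{-iuy}\,\e^{\lambda t}\,\E_z\e^{-(\beta-iu)I_t}\,\D u.
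$$
By Step~3, only a small neighborhood of $u=0$ matters. There we rescale $u$ by~$\sqrt t$ and use Step~1, \eqref{eqn:taylor} and dominated convergence. Uniformly in $z$ and~$y$,
$$
\sqrt{2\pi Vt}\ \E_z\big[\e^{\lambda t-\beta I_t}G(I_t-y)\big]=\phi(z)\|\phi\|_{L_1}\,\e^{-(y-\theta t)^2/(2Vt)}\int G+o(1).
$$

The function $g(v)=\e^{\beta v}\1_{\{v\le0\}}$ can be enclosed between two such functions~$G$ whose integrals are arbitrarily close. Indeed, first enclose it between two Schwartz functions. Approximate these in the Schwartz topology by functions with compactly supported Fourier transform. Then absorb the error by a small multiple of $v^{-2}\sin^2v+(v+1)^{-2}\sin^2(v+1)\ge c/(1+v^2)$. So the last display also holds for $G=g$. As $\int g=1/\beta$, this is the asserted formula for~$Z_z(t,y)$.

Finally, under $\p_x^\phi$, the density of $W_t$ is $\e^{\lambda t}k_t^\beta(x,\cdot)\phi/\phi(x)$, which tends to $\phi^2$ in~$L_1$. This gives tightness. Moreover,
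$$
\E_x^\phi\e^{iuI_t}=\frac{\e^{\lambda t}}{\phi(x)}\int k_t^{\beta-iu}(x,w)\phi(w)\,\D w,
$$
and the central limit theorem follows from Step~1 and~\eqref{eqn:taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmWindow}]
Let $\alpha<1$ and write $t=t_T$. By the Markov property, the density of $\ph_x^T$ with respect to $\p_x^\phi$ on~$\FF_t$ is
$$
D_T=\frac{\phi(x)}{\phi(W_t)}\cdot\frac{Z_{W_t}(T-t,y_T-I_t)}{Z_x(T,y_T)}.
$$
Under $\p_x^\phi$, the variables $1/\phi(W_t)$ are tight. Proposition~\ref{prop:llt} therefore gives
$$
D_T-\sqrt{\frac{T}{T-t}}\,\exp\Big(-\frac{(I_t-\theta t-(y_T-\theta T))^2}{2V(T-t)}\Big)\longrightarrow0\qquad\text{in probability}.
$$
Further, $(I_t-\theta t)/\sqrt{VT}$ converges in law to $\sqrt\alpha\,N$, where $N$ is standard normal. (Along subsequences with bounded~$t$, this is trivial.) Thus $D_T$ converges in law to
$$
D:=\frac1{\sqrt{1-\alpha}}\exp\Big(-\frac{\alpha N^2}{2(1-\alpha)}\Big),
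$$
which is the density of $\mathcal N(0,1-\alpha)$ with respect to $\mathcal N(0,1)$, evaluated at~$N$. Consequently,
$$
\|\ph_x^T-\p_x^\phi\|_t=\E_x^\phi(1-D_T)_+\longrightarrow\E(1-D)_+=d_{\mathrm{TV}}\big(\mathcal N(0,1-\alpha),\mathcal N(0,1)\big).
$$
The case $\alpha=1$ follows because $\|\cdot\|_t$ is non-decreasing in~$t$ and the right-hand side tends to~$1$ as $\alpha\uparrow1$.
\end{proof}

\section{A phase transition in dimension $d\ge5$}\label{sec:example}

Let $d\ge5$ and $Q=\1_{\{|z|>1\}}$. Theorem~\ref{thmMain} applies to every $\theta\in(0,1)$. Let $J_\nu$ be the Bessel function of order $\nu:=d/2-1$, and let $k$ be the first positive zero of~$J_{\nu-1}$. Put $\beta_c:=k^2/2$ and
$$
\phi(z):=\begin{cases}|z|^{-\nu}J_\nu(k|z|),&|z|\le1,\\ J_\nu(k)\,|z|^{-2\nu},&|z|>1.\end{cases}
$$
This function is positive. It is $C^1$ because $kJ_{\nu+1}(k)=2\nu J_\nu(k)$. It is square integrable and satisfies $H_{\beta_c}\phi=\beta_c\phi$. Hence it is the ground state, and $\lambda(\beta_c)=\beta_c$ is also the bottom of the essential spectrum.

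The radial integrals of $\phi^2$ inside and outside the unit ball are $J_\nu(k)^2/2$ and $J_\nu(k)^2/(d-4)$. Therefore,
$$
\theta_c:=\frac{\int Q\phi^2}{\int\phi^2}=\frac2{d-2}.
$$
The inequality $K(\theta)\ge\lambda(\beta_c)-\beta_c\theta=\beta_c(1-\theta)$ is an equality at $\theta=\theta_c$ and at $\theta=1$. By convexity, it is an equality in between. So $\beta=\beta_c$ for all $\theta\in[\theta_c,1)$, and the limit in Theorem~\ref{thmMain} is the same for all these~$\theta$.

For $\theta>\theta_c$, the limiting process spends less time outside the ball than the constraint allows. The next result explains this and confirms the temporal phase separation predicted in~\cite{KKA24}. Write $L_t:=t-I_t$ and $\tau_\ell:=\inf\{t:L_t\ge\ell\}$.

\begin{prop}\label{prop:example}
Let $\theta\in(\theta_c,1)$, $y_T=\theta T$, $\alpha_c:=\frac{1-\theta}{1-\theta_c}$ and $\tau:=\tau_{(1-\theta)T}$. Under~$\ph_x^T$, we have $\tau/T\to\alpha_c$ in probability, and $(W_{\tau+t}-W_\tau)_{t\ge0}$ is a standard Brownian motion independent of~$\FF_\tau$. Moreover,
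$$
\lim_{T\to\infty}\|\ph_x^T-\p_x^\phi\|_{\alpha T}=\begin{cases}0,&\alpha<\alpha_c,\\1,&\alpha>\alpha_c.\end{cases}
$$
\end{prop}

\begin{proof}
The conditioning event is $\{\tau\le T\}$, so the strong Markov property gives the claim on the process after~$\tau$. Since $M_t^\phi=\e^{\beta_cL_t}\phi(W_t)/\phi(x)$, the density of $\ph_x^T$ with respect to $\p_x^\phi$ on~$\FF_\tau$ is proportional to $\1_{\{\tau\le T\}}/\phi(W_\tau)$. As $|W_\tau|\le1$, the factor $1/\phi(W_\tau)$ lies between two positive constants. Under~$\p_x^\phi$, the ergodic theorem gives $L_t/t\to1-\theta_c$, and hence $\tau/T\to\alpha_c<1$. So the densities are bounded, and $\tau/T\to\alpha_c$ under $\ph_x^T$ as well.

Let $\alpha>\alpha_c$. By transience of Brownian motion, $L_{\alpha T}/T\to1-\theta$ in probability under~$\ph_x^T$. Under $\p_x^\phi$, the limit is $\alpha(1-\theta_c)>1-\theta$. Thus the distance tends to~$1$.

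Let $\alpha<\alpha_c$. Put $\ell_T:=(1-\theta)T$ and $G(z,\ell):=\E_z^\phi[1/\phi(W_{\tau_\ell})]$. By the above and the Markov property, uniformly in $A\in\FF_{\alpha T}$,
$$
\ph_x^T(A)=\frac{\E_x^\phi\big[\1_{A\cap\{\tau>\alpha T\}}\,G(W_{\alpha T},\ell_T-L_{\alpha T})\big]}{G(x,\ell_T)}+o(1).
$$
Here $\ell_T-L_{\alpha T}\to\infty$ in probability. It therefore suffices to show that $G(z,\ell)$ tends to a positive constant as $\ell\to\infty$, uniformly in~$z$.

Under $\p_z^\phi$ with $|z|=1$, the process $(|W_{\tau_\ell}|)_{\ell\ge0}$ is a regular diffusion on $(0,1]$, reflected at~$1$, with finite speed measure. Such a diffusion converges in law to its invariant distribution \cite[Chapter~23]{Kal02}. This settles the case $|z|=1$. For general~$z$, apply the strong Markov property at the hitting time of the unit sphere. The value of~$L$ at that time is tight uniformly in~$z$, because the drift is bounded on the unit ball.
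\end{proof}

\section{Remarks on possible extensions}\label{sec:ext}

\paragraph{Selection of the limit.} Outside the cases (a)--(c), Theorem~\ref{thmBounded} identifies the form of all limit points but does not assert that there is only one. When there are several positive solutions, we do not know how the behavior of~$Q$ at infinity selects among them.

\paragraph{Subexponential constraints.} The proof of Theorem~\ref{thmRatio} uses $K(\theta)>0$ to find, through~\eqref{eqn:high}, high steps near every low step. The regime $K(\theta)=0$ is not treated here.

\paragraph{Running constraints.} Conditioning on $I_t\le\theta t$ for all $t\le T$ was proposed in~\cite{ALS26}. Resampling one bridge shifts all later values of the functional, so Lemma~\ref{lem:flip} does not apply directly to that problem.

\end{document}
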